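# Transition fronts in mixed ignition–monostable media: a sharp criterion and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=u_{xx}+f(x,u)$, where $f$ is a compactly supported, linearly unstable perturbation of an ignition reaction. For a homogeneous background with front speed $c_0$, Graham, Lim, Ma and Weber proved that transition fronts exist if the principal eigenvalue $\lambda$ at $u=0$ satisfies $\lambda<c_0^2$, and do not exist if $\lambda>c_0^2$. The critical case and uniqueness were left open. We prove a necessary and sufficient condition for existence, valid for arbitrary heterogeneous pure ignition backgrounds. We also classify all entire solutions with infimum zero. In particular, when $\lambda>0$ fronts are never unique. When $\lambda=c_0^2$ there is no front if $f$ is $C^{1,\alpha}$ in $u$ near zero, but there can be fronts if it is only $C^1$.

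## 1. Introduction

Consider
$$u_t=u_{xx}+f(x,u),\qquad (t,x)\in\mathbb R^2. \tag{1.1}$$
A right-moving *transition front* is an entire solution $0<u<1$ such that $u(t,-\infty)=1$ and $u(t,+\infty)=0$ for all $t$, and
$$\sup_t\ \operatorname{diam}\{x:\mu\le u(t,x)\le1-\mu\}<\infty\qquad\text{for every }\mu\in(0,\tfrac12).$$
Left-moving fronts are defined by reflection.

### Previous results

In heterogeneous ignition media, fronts exist and are unique up to time translation [MRS, NR, MNRR, Z13, Z17]. Zlatoš [Z13] also proved existence when the reaction has a sufficiently weak monostable part. Nolen, Roquejoffre, Ryzhik and Zlatoš [NRRZ] showed that a strong localized heterogeneity can destroy all fronts in KPP media.

To my knowledge, the best result for the present problem is due to Graham, Lim, Ma and Weber [GLMW]. They take $f\ge0$ equal to a homogeneous ignition reaction, with front speed $c_0$, outside a bounded interval. They assume a slightly stronger form of
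$$f(x,u)/u\to a(x)\quad\text{uniformly in $x$ as }u\downarrow0. \tag{1.2}$$
With $\lambda=\sup\operatorname{spec}(\partial_{xx}+a)$, they prove the following.

- If $\lambda<c_0^2$, a transition front exists.
- If $\lambda>c_0^2$, every entire solution with infimum $0$ decays exponentially in $|x|$, so there is no front. If also $f$ is exactly linear near $u=0$, there is exactly one such solution up to time translation.

They do not treat $\lambda=c_0^2$, and they state uniqueness of the front as an open question.

### Setting

Let $I=[-L,L]$. We assume:

**(H1)** $f,g:\mathbb R\times[0,1]\to[0,\infty)$ are Lipschitz with constant $\gamma$, vanish at $u=0$ and $u=1$, and coincide for $x\notin I$.

**(H2)** $g$ is a *pure ignition reaction* [Z17, Definition 1.1]. That is, $g$ lies between two homogeneous ignition reactions and is nonincreasing in $u$ on a fixed neighbourhood of $1$. Moreover, there are numbers $\vartheta(x)$ in a compact subset of $(0,1)$ and an increasing function $\Gamma$, positive on $(0,\infty)$, such that
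$$g(x,u)=0\ \text{ for }u\le\vartheta(x),\qquad g(x,u)\ge\Gamma(\min\{u-\vartheta(x),1-u\})\ \text{ for }u\ge\vartheta(x).$$

**(H3)** There are $\alpha>0$ and a nonempty open interval $I_0\subset I$ such that $f(x,u)\ge\alpha u$ on $I_0\times[0,\alpha]$.

No periodicity or differentiability is assumed. The reactions of [GLMW] satisfy (H1) and (H2). Under (1.2), hypothesis (H3) is equivalent to $\lambda>0$.

Apart from standard parabolic and spectral theory, the proofs use one external result [Z17, Theorem 1.2(ii)]: *under (H2), the equation $V_t=V_{xx}+g(x,V)$ has a right-moving transition front $V_1$ and a left-moving one $V_2$, each unique up to time translation, and $\partial_tV_i>0$.*

Let $\mathcal E$ be the set of entire solutions of (1.1) with $0<u<1$ and $\inf u=0$. Write $F^\xi(t,x)=F(t+\xi,x)$, with the convention $F^{-\infty}=0$.

### New results

**Theorem 1 (classification).** *Assume (H1)–(H3).*

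*(a) Up to time translation, there is exactly one $B\in\mathcal E$ with $\|B(t,\cdot)\|_\infty\to0$ as $t\to-\infty$. At each time it decays exponentially in $|x|$.*

*(b) Every $u\in\mathcal E$ satisfies $u_t>0$ and has unique **phases** $(\sigma_1,\sigma_2,\tau)\in[-\infty,\infty)^3$ such that, as $t\to-\infty$,*
$$\|(u-V_1^{\sigma_1}-V_2^{\sigma_2})(t,\cdot)\|_\infty\to0,\qquad u(t,0)=B^\tau(t,0)+o(B(t,0)). \tag{1.3}$$
*For $\tilde u,u\in\mathcal E$, we have $\tilde u\le u$ if and only if each phase of $\tilde u$ is at most the corresponding phase of $u$. In particular, the phases determine the solution.*

*(c) Let*
$$J_i=\int_{-\infty}^0\frac{V_i(t,0)}{B(t,0)}\,dt,\qquad i=1,2.$$
*A triple of phases occurs if and only if it is not $(-\infty,-\infty,-\infty)$ and $\sigma_i=-\infty$ for every $i$ with $J_i=\infty$.*

**Theorem 2 (criterion and non-uniqueness).** *Assume (H1)–(H3). A right-moving transition front exists if and only if $J_1<\infty$. In that case these fronts are exactly the solutions with $\sigma_1\in\mathbb R$ and $\sigma_2=-\infty$. Modulo time translation they form a continuum, parametrized bijectively by $\tau-\sigma_1\in[-\infty,\infty)$.*

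To make the criterion explicit, let $x_t$ be a point with $V_1(t,x_t)=\frac12$. If $g$ is homogeneous or periodic, then $x_t-c_0t$ is bounded for some $c_0>0$. If $g$ is stationary ergodic, then $x_t/t$ almost surely has a positive limit [Z17, Corollary 1.5].

**Theorem 3 (the threshold and the critical case).** *Assume (H1), (H2) and (1.2). Here "front" means right-moving transition front.*

*(a) Suppose $x_t/t\to c_0$ as $t\to-\infty$. Fronts exist if $\lambda<c_0^2$ and do not exist if $\lambda>c_0^2$.*

*In (b) and (c), suppose $x_t-c_0t$ is bounded for $t\le0$ and $\lambda=c_0^2$. Put $\mathcal N(x,u)=a(x)u-f(x,u)$.*

*(b) Suppose $\mathcal N(x,u)\le\omega_0(u)u$ for small $u$, where $\omega_0\ge0$ is nondecreasing and $\int_0\omega_0(s)\,ds/s<\infty$. Then there is no front.*

*(c) Let $\omega(s)$ be the supremum over $x$ of the Lipschitz constant of $\mathcal N(x,\cdot)$ on $[0,s]$, and suppose $\int_0\omega(s)^2\,ds/s<\infty$. Let $\psi>0$ solve $\psi''+a\psi=\lambda\psi$ with $\|\psi\|_2=1$, and set*
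$$\Delta(s)=\frac1s\int_I\mathcal N(x,s\psi(x))\,\psi(x)\,dx .$$
*Then fronts exist if and only if, for small $s_0>0$,*
$$\int_0^{s_0}\exp\Big(-\frac1\lambda\int_r^{s_0}\Delta(s)\frac{ds}s\Big)\frac{dr}r<\infty. \tag{1.4}$$

**Example.** Let $f_0$ be a homogeneous ignition reaction. Take a nonzero, compactly supported Lipschitz function $a\ge0$, scaled so that $\lambda=c_0^2$. Let $f=f_0(u)+a(x)h(u)$, where $h\ge0$ is Lipschitz, $h(1)=0$, and
$$h(u)=u\Big(1-\frac{k}{\log(1/u)}\Big)\quad\text{for small }u.$$
This $f$ satisfies all hypotheses of [GLMW]. Here $\omega(s)=O(|\log s|^{-1})$ and $\Delta(s)=k|\log s|^{-1}\int a\psi^2+O(|\log s|^{-2})$. By (1.4),
$$\text{fronts exist}\iff k\int a\psi^2>\lambda .$$
Thus both outcomes occur at $\lambda=c_0^2$, for the same $a$ and $f_0$.

Together, Theorems 2 and 3(a) decide existence for every reaction considered in [GLMW]. Theorem 2 answers their uniqueness question negatively for all $\lambda\in(0,c_0^2)$. We make no claim about uniqueness when $\lambda=0$.

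### Method and credit

Informally, the tail of an incoming front advances the phase of $B$ at a rate comparable to $V_1(t,0)/B(t,0)$. A front can arrive from infinity only if the total advance is finite. Lemma 4.3 makes this precise.

Lemma 2.1 and the heat kernel estimate in Lemma 3.1 follow [NRRZ, GLMW]. The barriers in Lemma 2.4 are of Fife–McLeod type [FM], as adapted in [Z13, GLMW]. Improving a phase by the Harnack inequality is a form of the squeezing technique [C]. Superposing elementary entire solutions goes back to Hamel and Nadirashvili [HN]. The use of energy dissipation in Lemma 3.2 is in the spirit of [GR].

## 2. Preliminaries

Until Section 7 we assume (H1)–(H3). Extend $f$ and $g$ by zero for $u\notin[0,1]$. Fix $\theta\in(0,\frac12)$ such that $g=0$ for $u\le\theta$ and $g$ is nonincreasing in $u$ for $u\ge1-\theta$.

"For $t\ll0$" means for all sufficiently negative $t$. Positive constants $c,C$ may depend on $f$, $g$ and the solutions under consideration. We write $F\asymp G$ for $cG\le F\le CG$. The words caloric, subcaloric and supercaloric refer to the heat equation.

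We use four standard facts.

**(P1)** Entire solutions with values in $[0,1]$ have bounded $u_t,u_x,u_{xx}$, and their translates are precompact in $C^{1,2}_{\rm loc}$. The functions $u$, $1-u$, $u_t$, and differences of solutions, solve linear equations $z_t=z_{xx}+q(t,x)z$ with $|q|\le\gamma$. Interior estimates for $u$ and $u_t$ give
$$|u_t(t,x)|\le C\sup_{[t-1,t]\times[x-1,x+1]}u .$$

**(P2)** Nonnegative solutions of these linear equations satisfy the interior Harnack inequality
$$\max_{|x-y|\le R}z(t,x)\le C_R\min_{|x-y|\le R}z(t+r,x),$$
uniformly for $r$ in compact subsets of $(0,\infty)$.

**(P3)** Let $z$ be bounded, continuous and subcaloric for $t\le T$ on a half-line with endpoint $x_0$. Then $z$ is at most the *caloric extension* of its boundary values:
$$z(t,x)\le\int_0^\infty\frac{|x-x_0|}{\sqrt{4\pi r^3}}\,e^{-|x-x_0|^2/(4r)}\,z(t-r,x_0)\,dr .$$
To see this, apply the maximum principle from time $s$ and let $s\to-\infty$. The kernel has mass one, and the extension of $e^{kt}$, $k>0$, is $e^{kt-\sqrt k|x-x_0|}$.

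**(P4)** If $z\ge0$ is bounded, continuous and subcaloric on $(-\infty,T]\times\mathbb R$, and $z(t,0)\to0$ as $t\to-\infty$, then $z\equiv0$. Indeed, $\|z(t,\cdot)\|_\infty$ is nonincreasing and tends to $0$ at $-\infty$ by (P3).

### Growth near zero

For $u\in\mathcal E$ put
$$m(t)=\sup\{u(s,x):s\le t,\ x\in I\}.$$

**Lemma 2.1.** *There are $\kappa,\zeta>0$ such that every entire solution $0\le u\le1$ satisfies*
$$u(t,0)<\zeta\ \Longrightarrow\ \max_Iu(s,\cdot)\le Ce^{-\kappa(t-s)}u(t,0)\quad\text{for all }s\le t-1. \tag{2.1}$$
*For $u\in\mathcal E$,*
$$m(s)\le Ce^{-\kappa(t-s)}m(t)\quad(s\le t\le0),\qquad m(t)\le C_ue^{\kappa t}\quad(t\in\mathbb R). \tag{2.2}$$

*Proof.* For large $M\ge L$, the principal Dirichlet eigenvalue $\kappa$ of $\partial_{xx}+\alpha1_{I_0}$ on $(-M,M)$ is positive, as one sees by testing with $1-|x|/M$. Let $\varphi$ be the eigenfunction with maximum $1$, extended by zero. For any $\delta\ge0$, the function $\min\{\alpha,\delta e^{\kappa t}\}\varphi(x)$ is a subsolution of (1.1).

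By (P2), $u(s+1,\cdot)\ge c\,\varphi\max_Iu(s,\cdot)$. Hence
$$u(t,0)\ge\varphi(0)\min\Big\{\alpha,\ ce^{\kappa(t-s-1)}\max_Iu(s,\cdot)\Big\}\qquad(t\ge s+1).$$
This proves (2.1) with $\zeta=\alpha\varphi(0)$.

If $u(t,0)\ge\zeta$ for all $t$, then (P3) applied to $\zeta-u$ gives $u\ge\zeta$. So for $u\in\mathcal E$ the premise of (2.1) holds at some time. By (2.1) it then holds for all $t\ll0$. Since $m$ is nondecreasing, (2.2) follows. ∎

**Lemma 2.2.** *There is $B\in\mathcal E$ with $B_t\ge0$ such that, with $b(t)=B(t,0)$, for $t\le0$,*
$$B\le\theta/2,\qquad B+B_t\le Cb(t)e^{-\sqrt\kappa|x|},\qquad B_t\ge cb(t)\ \text{ on }I. \tag{2.3}$$
*In particular $b'\asymp b$, and $b(s)\le Ce^{-\kappa(t-s)}b(t)$ for $s\le t\le0$.*

*Proof.* Let $B_n$ solve (1.1) with initial datum $\alpha\varphi/n$. It is nondecreasing in time. For large $n$, the subsolution above shows that $B_n(t_n,0)=\zeta/2$ at some time $t_n$. Since $B_n\le\alpha e^{\gamma t}/n$, we have $t_n\to\infty$. A subsequence of $B_n(t+t_n,x)$ converges to an entire solution $B$ with $B_t\ge0$ and $B(0,0)=\zeta/2$. By the strong maximum principle and (2.1), $B\in\mathcal E$. Let $m$ refer to $B$.

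Suppose $m(t)<\beta<\theta$. For large $n$ we have $B_n\le\beta$ initially and on $[0,t+t_n]\times I$. The constant $\beta$ solves the equation outside $I$, so $B_n\le\beta$ on $[0,t+t_n]\times\mathbb R$. Thus $\|B(t,\cdot)\|_\infty=m(t)$ for $t\ll0$.

For such $t$, (P2) gives $m(t)\le e^\gamma m(t-1)\le Cb(t)$. Hence $m(t)\asymp b(t)\asymp b(t-1)$, and $B+B_t\le Cb$ by (P1). Both $B$ and $B_t$ are caloric outside $I$, so (2.2) and (P3) give the spatial decay in (2.3).

By (2.2), there is a fixed $T_1$ with $b(t-1-T_1)\le b(t-1)/2$ for $t\ll0$. Thus $b'(s)\ge cb(t)$ for some $s\in[t-1-T_1,t-1]$. Applying (P2) to $B_t$ gives the last estimate. Finally, translate time so that all estimates hold for $t\le0$. ∎

### The background fronts

Write $V=V_1$. Every statement about $V$ has a mirror image for $V_2$. Let $X(t)$ be the largest $x$ with $V(t,x)=\theta/2$. Bounded width gives $V(t,X(t)+z)\to1$ as $z\to-\infty$, uniformly in $t$.

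**Lemma 2.3.** *After decreasing $\kappa$, there is $K\geq\kappa$ such that:*

*(a) $\inf\{V_t:\mu\le V\le1-\mu\}>0$ for each $\mu\in(0,\frac12)$;*

*(b) $V_t\le KV$ everywhere, and $V_t\ge\kappa V$ where $V\le\theta$;*

*(c) $\sqrt\kappa\,V\le-V_x\le\sqrt K\,V$ for $x\ge X(t)$;*

*(d) $X$ is $C^1$, and $0<c_*\le X'\le c^*$ for some constants $c_*,c^*$.*

*Proof.* (a) Otherwise, by (P1) and (P2), some limit of translates of $V$ is stationary for $t\le0$ and takes a value in $[\mu,1-\mu]$ at the origin. It is bounded and concave in $x$, hence constant. This contradicts bounded width.

(b) By (a), $V\to0$ locally uniformly as $t\to-\infty$. By (P1), so does $V_t$. For small $\kappa$ and large $K$, the functions $(\kappa V-V_t)^+1_{\{V\le\theta\}}$ and $(V_t-KV)^+$ vanish where $V\ge\theta/2$. Since $V$ is caloric where $V<\theta$, both functions are subcaloric. They vanish by (P4).

(c) For $x_0\ge X(t)$ we have $\kappa V\le V_{xx}\le KV$ on $[x_0,\infty)$, and $V(t,\infty)=0$. The elliptic maximum principle gives
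$$e^{-\sqrt K(x-x_0)}\le V(t,x)/V(t,x_0)\le e^{-\sqrt\kappa(x-x_0)}\qquad(x\ge x_0).$$
Differentiate at $x_0$.

(d) By (c) and boundedness of $V_t$, the local level curve given by the implicit function theorem coincides with $X$. Thus $X'=V_t/|V_x|$, and (b) and (c) apply. ∎

From now on $\kappa$ and $K$ serve in all three lemmas and for both fronts. Translate $V$ so that $X(0)=-L$, and normalize $V_2$ symmetrically. Put $v_i(t)=V_i(t,0)$. For $t\le0$ we have $V_i\le\theta/2$ on $I$, so $V_i$ is a subsolution of (1.1). Also
$$\kappa v_i\le v_i'\le Kv_i,\qquad V_i(t,x)\asymp v_i(t)\quad(x\in I,\ t\le0). \tag{2.4}$$
Finiteness of $J_i$ therefore does not depend on the time translations chosen.

Set
$$\nu=\tfrac13\min\{c_*,\sqrt\kappa\},\qquad \Phi_{s,y}(t,x)=e^{-\nu(x-y-2\nu(t-s))}.$$
Then $(\partial_t-\partial_{xx})\Phi_{s,y}=\nu^2\Phi_{s,y}$, and
$$V(t,X(t)+z)\le\min\{1,e^{-2\nu z}\}=e^{-\nu|z|}e^{-\nu z}. \tag{2.5}$$
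Since $X'\ge3\nu$, for fixed $\xi$ we have $\Phi_{s,X(s+\xi)}\to0$ pointwise as $s\to-\infty$.

**Lemma 2.4.** *There is $A\ge1$ with the following property. Let $s,\xi\in\mathbb R$, $0\le\varepsilon\le1/A$ and $\delta\ge0$. Put $\Phi=\Phi_{s,X(s+\xi)}$ and $\beta(t)=A\varepsilon(1-e^{-\nu^2(t-s)})$. For the equation with reaction $g$ and $t\ge s$,*
$$\underline V=V(t+\xi-\beta(t),x)-\varepsilon\Phi$$
*is a subsolution, and*
$$\overline V=V(t+\xi+\beta(t)+A\delta e^{\kappa t},x)+\varepsilon\Phi+\delta e^{\kappa t}$$
*is a supersolution as long as $A\delta e^{\kappa t}\le1$.*

*Proof.* Write the barrier as $W\pm E$, where $W$ is the shifted front and $E=\varepsilon\Phi+\delta e^{\kappa t}$. For the lower barrier take $\delta=0$. It suffices to show
$$A\big(\nu^2\varepsilon e^{-\nu^2(t-s)}+\kappa\delta e^{\kappa t}\big)V_t+\nu^2\varepsilon\Phi\ \ge\ \pm\big(g(x,W\pm E)-g(x,W)\big), \tag{2.6}$$
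with $V_t$ evaluated at the shifted time. Let $\theta'=\min\{\theta/2,\nu^2\theta/(2\gamma)\}$.

Suppose $W\le1-\theta'$. Then $x\ge X(s+\xi)+3\nu(t-s)-C$, so
$$E\le C\varepsilon e^{-\nu^2(t-s)}+\delta e^{\kappa t},$$
with $C$ independent of $A$. For large $A$ this gives $E\le\theta/2$. If $W\le\theta/2$, the right side of (2.6) vanishes. If $W\geq\theta/2$, Lemma 2.3(a) shows that the left side is at least $\gamma E$ for large $A$.

Suppose $W\ge1-\theta'$. The right side of (2.6) is nonpositive, except possibly for the lower barrier when $E>\theta/2$. In that case it is at most $g(x,W)\le\gamma\theta'\le\nu^2\varepsilon\Phi$. ∎

## 3. The phases of an entire solution

We first show that a region $\{u\ge\theta\}$ arriving from infinity is led by a fully developed front.

**Lemma 3.1.** *Let $u:\mathbb R^2\to[0,1]$ be continuous and supercaloric, with bounded $u_x$, and caloric on $\{x<x_0,\ u<\theta\}$. Assume $u(t,x_0)\le C_1e^{kt}$ for all $t$, and let $0<p<\sqrt k$. Suppose $S=\{x\le x_0,\ u\ge\theta\}$ contains points with arbitrarily negative $t$.*

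*Then for $y\ll0$ there are points $(t_y,x_y)\in S$, with $t_y,x_y\to-\infty$ as $y\to-\infty$, such that*
$$|t_y|+|x_y|\le C|y|,\qquad 0\le x_y-pt_y-y\le C,$$
$$u(t,x)\le e^{-p(x-x_y-p(t-t_y))}+C_1e^{kt}\qquad(t\le t_y,\ x\le x_0). \tag{3.1}$$

*Proof.* Let $(t,x)\in S$ with $t\le-1$. Then $u(t,\cdot)\ge\theta/2$ on an interval of fixed length around $x$. Comparison with the heat equation gives
$$C_1e^{kt/2}\ge u(t/2,x_0)\ge c|t|^{-1/2}\exp\Big(-\frac{(|x-x_0|+1)^2}{2|t|}\Big).$$
Fix $p'\in(p,\sqrt k)$. It follows that there is $T<0$ with $x\le p't$ on $S\cap\{t\le T\}$. We may assume $C_1e^{kT}\le\theta/2$.

The set $S_y=S\cap\{t\le T,\ x-pt\ge y\}$ is compact, because its points satisfy $y/(p'-p)\le t\le T$ and $y+pt\le x\le p't$. It is nonempty for $y\ll0$. Let $(t_y,x_y)$ be a point of $S_y$ with least time. Every point of $S\cap\{t\le T\}$ lies in $S_y$ for $y\ll0$. Hence $t_y\to-\infty$, and so $x_y\to-\infty$.

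For $t<t_y$ and $x<x_0$, the function $(u-e^{-p(x-pt-y)})^+$ is positive only where $x-pt>y$, and there $u<\theta$. It is therefore subcaloric, and (P3) bounds it by $C_1e^{kt}$. Since $y\le x_y-pt_y$, this gives (3.1). At $(t_y,x_y)$ the same bound gives $\theta/2\le e^{-p(x_y-pt_y-y)}$, which is the remaining estimate. ∎

**Lemma 3.2.** *Let $\hat g$ be a locally uniform limit of spatial translates of $g$. Let $0\le W\le1$ be an entire solution of $W_t=W_{xx}+\hat g(x,W)$. Suppose $W(0,0)\ge\theta$ and, for some $p>0$, $W\le e^{-p(x-pt)}$ for $t\le0$. Then $\sup W=1$.*

*Proof.* Let $Q_N=[-N,N]^2$. We estimate $\iint_{Q_N}W_t^2$ from below and from above.

The set $\{x\le0,\ W\ge\theta\}$ contains points with arbitrarily negative times. Otherwise $W$ would be caloric for $t\ll0$, and (P4) would give $W\equiv0$. Apply Lemma 3.1 with $x_0=0$, $k=p^2$, and $p/2$ in place of $p$. By (3.1), there is a fixed $T_1$ with $W(t_y-T_1,x_y)\le\theta/2$. Since $W(t_y,x_y)\ge\theta$ and $W_x$ is bounded,
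$$\iint_{[t_y-T_1,t_y]\times[x_y-1,x_y+1]}W_t^2\ge c .$$
On this rectangle, $x-pt/2$ stays within a bounded distance of $y$. The rectangles are therefore disjoint when $y$ runs through a sufficiently sparse arithmetic progression. As $|t_y|+|x_y|\le C|y|$, we obtain
$$\iint_{Q_N}W_t^2\ge cN\qquad\text{for large }N. \tag{3.2}$$

Let $\chi(t,x)=\chi_0(t/N,x/N)$, where $\chi_0\geq0$ is smooth, equals $1$ on $Q_1$, and is supported in $Q_2$. Test the equation, and the inequality $(\partial_t-\partial_{xx})(1-W)^2\le-2W_x^2$, against $\chi$. This gives
$$\iint_{Q_N}\big(\hat g(x,W)+W_x^2\big)\le CN\qquad(N\ge1). \tag{3.3}$$
Let $G(x,u)=\int_0^u\hat g(x,s)\,ds$. Multiplying the equation by $\chi^2W_t$ gives
$$\iint\chi^2W_t^2=\iint\chi\chi_t\,(W_x^2-2G(x,W))-2\iint\chi\chi_xW_xW_t .$$
By Young's inequality,
$$\iint_{Q_N}W_t^2\le\frac CN\iint_{Q_{2N}}\big(W_x^2+G(x,W)\big). \tag{3.4}$$

Suppose $\sup W<1$, and let $0<\delta<1-\sup W$. For $u\le1-\delta$, either $u\le\vartheta(x)+\delta$ or $g(x,u)\ge\Gamma(\delta)$. In both cases
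$$\int_0^ug(x,s)\,ds\le\gamma\delta+\gamma\, g(x,u)/\Gamma(\delta).$$
This inequality passes to $\hat g$. Now (3.3) and (3.4) give $\iint_{Q_N}W_t^2\le C\delta N+C_\delta$, with $C$ independent of $\delta$. For small $\delta$ this contradicts (3.2). ∎

**Proposition 3.3.** *For $u\in\mathcal E$, define*
$$\sigma_1=\sup\{\xi\in\mathbb R:u(t-\xi,\cdot)\ge V(t,\cdot)\text{ for all }t\le0\},\qquad\sup\emptyset=-\infty .$$
*Then $\sigma_1<\infty$, and for $t\ll0$,*
$$u\ge V^{\sigma_1}\ \text{ on }\mathbb R,\qquad u\le V^{\sigma_1}+Ce^{\kappa t}\ \text{ on }(-\infty,-L]. \tag{3.5}$$
*The mirror statement defines $\sigma_2$.*

*Proof.* Write $\sigma=\sigma_1$. We have $\sigma<\infty$ because $u(t,0)\to0$ as $t\to-\infty$. The lower bound follows by continuity.

*Step 1.* We claim that if $0\le\varepsilon\le1/A$, $r_n\to-\infty$, and
$$u(r_n-\xi_n,x)\ge V(r_n,x)-\varepsilon e^{-\nu(x-X(r_n))}\qquad(x\in\mathbb R), \tag{3.6}$$
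then $\limsup\xi_n\le\sigma+A\varepsilon$.

For $t\le0$, the barrier $\underline V$ with $s=r_n$ and $\xi=0$ is below $\theta$ on $I$. It is thus a subsolution of (1.1), and
$$u(t-\xi_n,x)\ge V(t-A\varepsilon,x)-\varepsilon\Phi_{r_n,X(r_n)}(t,x)\qquad(r_n\le t\le0).$$
The last term tends to $0$. Taking $t=x=0$ shows that $\xi_n$ is bounded above. Any finite limit point $\xi$ satisfies $u(t-\xi+A\varepsilon,\cdot)\ge V(t,\cdot)$ for $t\le-A\varepsilon$, and then for $t\le0$ by comparison. This proves the claim.

*Step 2.* Suppose $\sigma$ is finite, and put $d=u-V^\sigma$. We claim that $d(t,X(t+\sigma)+z)\to0$ as $t\to-\infty$, locally uniformly in $z$.

We may assume $\sigma=0$. If the claim fails, apply (P2) to $d$ in $\{x<-L\}$. This gives $s_n\to-\infty$ and constants $\delta_R>0$ such that, for each $R$ and large $n$,
$$d(s_n,x)\ge\delta_R\qquad\text{for }|x-X(s_n)|\le R+c^*.$$
Let $h\in(0,1)$, $r_n=s_n+h$ and $z=x-X(r_n)$. By Lemma 2.3(b) and (2.5),
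$$V(r_n,x)-V(s_n,x)\le Kh\,e^{-\nu|z|}e^{-\nu z}.$$
Choose $R$ with $Ke^{-\nu R}\le1/(2A)$, and then $h$ with $Kh\le\delta_R$. The right side is at most $\frac h{2A}e^{-\nu z}$ for $|z|\ge R$, and at most $d(s_n,x)$ for $|z|\le R$. So (3.6) holds with $\xi_n=h$ and $\varepsilon=h/(2A)$. Step 1 gives $h\le h/2$, a contradiction.

*Step 3.* If $u<\theta$ on $(-\infty,-L]$ for $t\ll0$, then (P3) and (2.2) give the upper bound in (3.5).

Otherwise, apply Lemma 3.1 with $x_0=-L$, $k=\kappa$, $p=2\nu$ and $C_1=C_u$. Choose a sequence $(t_n,x_n)$ of the resulting points, with $t_n,x_n\to-\infty$, along which $u(t+t_n,x+x_n)$ converges. By (3.1), the limit $W$ satisfies the hypotheses of Lemma 3.2, so $\sup W=1$.

Choose $R$ with $e^{-\nu R}\le1/A$. By (P2) applied to $1-W$, there is $(t',x')$ such that
$$W(t',x'+z)>1-e^{-\nu R}/A\qquad(|z|\le R).$$
Define $r_n$ by $X(r_n)=x_n+x'$, and put $\xi_n=r_n-t_n-t'$. For large $n$, (3.6) holds with $\varepsilon=1/A$. Indeed, it follows from the last display when $|x-X(r_n)|\le R$, and its right side is nonpositive elsewhere by (2.5). Thus $\limsup\xi_n\le\sigma+1$.

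*Step 4.* Let $\xi=\sigma$ if $\sigma$ is finite, and let $\xi\in\mathbb R$ be arbitrary otherwise. Put $z=x-X(t_n+\xi)$ and
$$z_n=x_n-X(t_n+\xi)=X(t_n+t'+\xi_n)-X(t_n+\xi)-x'.$$
By Step 3, $z_n$ is bounded above, and $z_n\to-\infty$ if $\sigma=-\infty$. By (3.1),
$$u(t_n,x)\le e^{-\nu|z-z_n|}e^{-\nu(z-z_n)}+C_ue^{\kappa t_n}\qquad(x\le-L).$$
Consequently there are $\varepsilon_n\to0$ such that
$$u(t_n,x)\le V^\xi(t_n,x)+\varepsilon_ne^{-\nu z}+C_ue^{\kappa t_n}\qquad(x\le-L).$$
When $\sigma=-\infty$, take $\varepsilon_n=e^{\nu z_n}$. When $\sigma$ is finite, use Step 2 for bounded $z$, and the bound $e^{-\nu|z-z_n|}e^{-\nu(z-z_n)}\le Ce^{-\nu|z|}e^{-\nu z}$ for large $|z|$.

Compare $u$ on $(-\infty,-L]$ with $\overline V$, taking $s=t_n$, $\varepsilon=\varepsilon_n$ and $\delta=C_u$. The boundary inequality is (2.2). Letting $n\to\infty$ gives
$$u(t,x)\le V(t+\xi+AC_ue^{\kappa t},x)+C_ue^{\kappa t}\qquad(x\le-L,\ AC_ue^{\kappa t}\le1).$$
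If $\sigma$ is finite, (3.5) follows because $V_t$ is bounded. Otherwise let $\xi\to-\infty$. ∎

**Proposition 3.4.** *For $u\in\mathcal E$, let $\tau=\sup\{\xi\in\mathbb R:u\ge B^\xi\text{ on }\mathbb R^2\}$. Then $\tau<\infty$, and*
$$0\le u-B^\tau=o(b(t))\quad\text{as }t\to-\infty,\text{ locally uniformly in }x. \tag{3.7}$$

*Proof.* As before, $\tau<\infty$ and $d:=u-B^\tau\ge0$.

Let $A_1$ be large, $0\le\varepsilon\le1/A_1$ and $\beta(t)=A_1\varepsilon(1-e^{-\kappa(t-s)})$. Then $B(t-\beta(t),x)-\varepsilon b(s)$ is a subsolution for $s\le t\le0$. Indeed, $f(x,B)=0$ outside $I$, while on $I$ Lemma 2.2 gives
$$\beta'(t)B_t(t-\beta(t),x)\ge cA_1\varepsilon e^{-\kappa(t-s)}b(t)\ge\gamma\varepsilon b(s).$$
Taking $s=r_n\to-\infty$, we deduce
$$u(r_n-\xi,\cdot)\ge B(r_n,\cdot)-\varepsilon b(r_n)\ \text{ for all }n\quad\Longrightarrow\quad\xi\le\tau+A_1\varepsilon. \tag{3.8}$$

Suppose (3.7) fails. By (P2), there are $s_n\to-\infty$ and $\delta_R>0$ with $d(s_n,\cdot)\ge\delta_Rb(s_n)$ on $[-R,R]$, for each $R$.

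If $\tau$ is finite, assume $\tau=0$ and put $r_n=s_n+h$ with $h\in(0,1)$. By (2.3),
$$B(r_n,x)-B(s_n,x)\le Ch\,b(r_n)e^{-\sqrt\kappa|x|}.$$
For a large $R$ independent of $h$, this is at most $hb(r_n)/(2A_1)$ when $|x|\ge R$. For small $h$, it is at most $d(s_n,x)$ when $|x|\le R$. Then (3.8) gives $h\le h/2$, a contradiction.

If $\tau=-\infty$, put $r_n=s_n+\xi$ with $\xi<0$. For a large $R$ independent of $\xi$, we have $B(r_n,x)\le b(r_n)/A_1$ when $|x|\ge R$. For sufficiently negative $\xi$, we have $B(r_n,x)\le Ce^{\kappa\xi}b(s_n)\le u(s_n,x)$ when $|x|\le R$. Then (3.8) gives $\tau\ge\xi-1$, again a contradiction. ∎

Propositions 3.3 and 3.4, with (2.2) and (2.4), prove (1.3). By Lemma 2.3(a) and $b'\asymp b$, at most one triple satisfies (1.3).

## 4. Comparing entire solutions

We now replace the incoming fronts by heat sources at $\ell_1=-L$ and $\ell_2=L$.

For $u\in\mathcal E$, let $w=u$ on $I$. On each complementary half-line, let $w$ be the caloric extension of $u(\cdot,\ell_i)$. By (P1) and (P2), $|u_t|\le Cm(t+1)$ on $I$. The formula in (P3) then gives
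$$0<w\le m(t),\qquad|w_t|\le Cm(t+1)\qquad\text{on }\mathbb R^2. \tag{4.1}$$
The boundary data have bounded continuous time derivatives, so $w_x$ is bounded and has one-sided limits at $\ell_i$.

The function $D=u-w$ is supercaloric outside $I$ and vanishes on $I$. It is nonnegative by (P3). Define the fluxes
$$j_1(t)=-D_x(t,\ell_1-)\ge0,\qquad j_2(t)=D_x(t,\ell_2+)\ge0 .$$
With $\delta_{\ell_i}$ denoting a Dirac mass, we have in distributions
$$w_t-w_{xx}=1_If(x,w)+j_1\delta_{\ell_1}+j_2\delta_{\ell_2}. \tag{4.2}$$
Comparisons involving (4.2) use the weak maximum principle: a bounded Lipschitz function with $z_t-z_{xx}\le\gamma|z|$ that is initially nonpositive stays nonpositive.

A tilde marks objects belonging to a second solution $\tilde u\in\mathcal E$.

**Lemma 4.1.** *(a) If $\sigma_i=-\infty$, then $j_i=0$ for $t\ll0$. If $\sigma_i$ is finite, then for $t\ll0$,*
$$j_i\asymp v_i,\qquad w\ge cv_i(t)e^{-\sqrt K|x-\ell_i|}.$$

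*(b) If $\tilde\sigma_i\le\sigma_i$ and $\rho_0>0$, there are $\eta>0$ and $T$ such that*
$$j_i(t)\ge(1+\eta)\,\tilde j_i(t-\rho)\qquad(t\le T,\ \rho\ge\rho_0).$$

*Proof.* Take $i=1$. If $\sigma_1=-\infty$, then $u$ is caloric on $x<-L$ for $t\ll0$, so $D=0$ there. This proves both parts in that case. Otherwise, translate time so that $\sigma_1=0$.

(a) Let $D_0(t,x)=V(t,x)-V(t,-2L-x)$. By (3.5), for $t\ll0$ both $D$ and $D_0$ are caloric on $X(t)<x<-L$. Both vanish at $x=-L$, and both tend to $\theta/2$ along $x=X(t)$ as $t\to-\infty$.

Hence $(D-2D_0)^+$ and $(D_0-2D)^+$, extended by zero to $x<X(t)$, are subcaloric for $t\ll0$. They vanish by (P3). Differentiating at $-L$ gives $j_1\asymp-V_x(t,-L)\asymp v_1$.

For $t\le0$, the function $V(t,-L+|x+L|)$ is caloric outside $I$ and at most $u$ on $I$. It is therefore at most $w$. Lemma 2.3(c) gives the stated lower bound.

(b) By (3.5), for $t\ll0$ and all $\rho\ge\rho_0$, the function $\tilde D(t-\rho,x)$ is caloric on $X(t-\rho)<x<-L$. At $x=X(t-\rho)$, (3.5) and Lemma 2.3(b) give
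$$\tilde D(t-\rho,x)\le\frac\theta2+Ce^{\kappa t},\qquad D(t,x)\ge\frac\theta2\min\{2,e^{\kappa\rho_0}\}-Ce^{\kappa t}.$$
Thus $(1+\eta)\tilde D(t-\rho,x)-D(t,x)$ is negative on this curve for $t\le T$, with $\eta$ and $T$ independent of $\rho$. Its positive part, extended by zero to the left of the curve, is subcaloric and vanishes by (P3). Differentiate at $-L$. ∎

**Lemma 4.2.** *Suppose $\tilde\sigma_i\le\sigma_i$ for $i=1,2$, and let $\rho>0$. If $\tilde u^{-\rho}\le u$ on $I$ for $t\ll0$, then $\tilde u^{-\rho}\le u$ on $\mathbb R^2$.*

*Proof.* Let $x<-L$, $t\ll0$ and $W=V^{\sigma_1}(t-\rho,x)$. By (3.5), $\tilde u^{-\rho}\le W+Ce^{\kappa t}$ and $u\ge W$. By Lemma 2.3(a), there is $c_\rho>0$ such that $u\ge W+c_\rho$ wherever $\theta/2\le W\le1-\theta$.

So at a point where $\tilde u^{-\rho}>u$, either both values are at most $\theta$ or both are at least $1-\theta$. In either case $f(x,\tilde u^{-\rho})\le f(x,u)$. Hence $(\tilde u^{-\rho}-u)^+$ is subcaloric on $x<-L$, and it vanishes by (P3). The same holds on $x>L$. Comparison extends the inequality to all later times. ∎

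The next lemma gives both non-existence and the hardest case of uniqueness.

**Lemma 4.3.** *Suppose $\tilde\sigma_1\le\sigma_1$ and $\tilde\sigma_2\le\sigma_2$. Suppose also that, for some $i$,*
$$\sigma_i>-\infty\qquad\text{and}\qquad\int_{-\infty}^0\frac{v_i}{\tilde m}\,dt=\infty .$$
*Then $\tilde u\le u$.*

*Proof.* Take $i=1$, write $v=v_1$, and fix $\rho_0>0$. Put
$$M=\sqrt{K+\gamma},\qquad E(x)=e^{M(2L-|x+L|)},\qquad Z=w-\varepsilon v(t)(E(x)-1).$$
On $I$ we have $E\ge1$, so $Z\le u$ and $f(x,w)\ge f(x,Z)-\gamma\varepsilon vE$ there. Also $E''=M^2E-2Me^{2ML}\delta_{\ell_1}$. By (4.2) and (2.4), for $t\le0$,
$$Z_t-Z_{xx}\ge1_If(x,Z)+\varepsilon\kappa v+(j_1-2Me^{2ML}\varepsilon v)\,\delta_{\ell_1}+j_2\delta_{\ell_2}. \tag{4.3}$$
By Lemma 4.1, we can fix $\varepsilon>0$ and $T\le-1$ such that, for $t\le T$ and $\rho\ge\rho_0$,
$$Z\ge\varepsilon v,\qquad j_1(t)-2Me^{2ML}\varepsilon v(t)\ge\tilde j_1(t-\rho),\qquad j_2(t)\ge\tilde j_2(t-\rho). \tag{4.4}$$

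For $s<T$, choose $\rho_s\ge\rho_0$ so large that $\tilde m(s-\rho_s)\le\varepsilon v(s)$. Define a nonincreasing delay $\rho(t)\ge\rho_0$ on $[s,T]$ by
$$e^{-\kappa\rho(t)}=\min\Big\{e^{-\kappa\rho_0},\ e^{-\kappa\rho_s}+\varepsilon'\int_s^t\frac{v(r)}{\tilde m(r+1)}\,dr\Big\}.$$
By (4.1) and (2.2), for almost every $t$,
$$|\rho'(t)\,\tilde w_t(t-\rho(t),x)|\le C\varepsilon'e^{\kappa\rho(t)}\,v(t)\,\frac{\tilde m(t+1-\rho(t))}{\tilde m(t+1)}\le C\varepsilon'v(t).$$
Fix $\varepsilon'>0$, independently of $s$, so that this is at most $\varepsilon\kappa v$.

Let $Y(t,x)=\tilde w(t-\rho(t),x)$. By (4.2)–(4.4), $(\partial_t-\partial_{xx})(Y-Z)\le\gamma|Y-Z|$. Moreover $Y(s,\cdot)\le\varepsilon v(s)\le Z(s,\cdot)$. Hence $Y\le Z$ on $[s,T]\times\mathbb R$.

Since $v(r)\asymp v(r+1)$, the integral defining $\rho$ diverges as $s\to-\infty$. For fixed $t\le T$ we thus have $\rho(t)=\rho_0$ once $s$ is sufficiently negative. Therefore $\tilde u^{-\rho_0}\le u$ on $I$ for $t\le T$. Apply Lemma 4.2 and let $\rho_0\downarrow0$. ∎

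**Lemma 4.4.** *If $u\in\mathcal E$ has $\tau=-\infty$, then for some $i$ we have $\sigma_i>-\infty$ and $\int_{-\infty}^0v_i/m\,dt=\infty$.*

*Proof.* Sums below run over those $i$ with $\sigma_i>-\infty$, and may be empty. Put $v=\sum v_i$, and suppose $\int_{-\infty}^0v/m<\infty$. Since $v(t)/m(t)\le C\int_{t-1}^tv/m$, we have $v=o(m)$ as $t\to-\infty$.

Set
$$Y=w-C_1\sum v_i(t)e^{-\sqrt\kappa|x-\ell_i|}.$$
By (2.4), applying $\partial_t-\partial_{xx}$ to a summand gives at least $2\sqrt\kappa\,v_i\delta_{\ell_i}$. By Lemma 4.1(a), we can therefore choose $C_1$, $C_2$ and $T<0$ so that, for $t\le T$,
$$Y_t-Y_{xx}\le1_I\big(f(x,Y)+C_2v\big),\qquad C_1v\le m/2 .$$
Also $Y\le m$ everywhere, and $u\le Y+C_1v$ on $I$.

For $s\ll0$, let $R$ solve
$$R'(t)=1+C_3\,\frac{v(t)+m(s)}{b(R(t))},\qquad b(R(s))=m(s),$$
and put $\overline B=B(R(t),x)+m(s)$. If $C_3$ is large, independently of $s$, then (2.3) gives
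$$\overline B_t-\overline B_{xx}\ge1_I\big(f(x,\overline B)+C_2v\big)$$
as long as $t\le T$ and $R(t)\le0$. For these $t\geq s$, comparison yields $Y\le\overline B\le Cb(R(t))$. Hence $m(t)\le Cb(R(t))+m(t)/2$, that is,
$$m(t)\le Cb(R(t)). \tag{4.5}$$
Since $R'\ge1$, we also have $m(s)/b(R(t))\le Ce^{-\kappa(t-s)}$. Integrating the equation for $R$ gives
$$R(t)-t\le R(s)-s+C\int_{-\infty}^T\frac vm+C,$$
with constants independent of $s$.

Because $\tau=-\infty$, (3.7) gives $m(s)=o(b(s))$. As $b'\le Cb$, this forces $R(s)-s\to-\infty$ as $s\to-\infty$. So for $s\ll0$ the function $R$ stays negative up to time $T$, and $R(T)\to-\infty$. Then (4.5) gives $m(T)=0$, a contradiction. ∎

## 5. Proof of Theorem 1

**Order.** If $\tilde u\le u$, the phases are ordered by their definitions as suprema. Conversely, suppose the phases are ordered.

If $\tau$ is finite, let $\rho>0$. By (2.3) and (3.7), on $I$ and for $t\ll0$,
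$$u\ge B^\tau\ge B^{\tau-\rho}+c_\rho b(t)\ge\tilde u^{-\rho}.$$
Apply Lemma 4.2 and let $\rho\downarrow0$.

If $\tau=-\infty$, then $\tilde\tau=-\infty$. Lemma 4.4, applied to $\tilde u$, gives an $i$ with $\sigma_i\ge\tilde\sigma_i>-\infty$ and $\int_{-\infty}^0 v_i/\tilde m=\infty$. Lemma 4.3 then gives $\tilde u\le u$.

Translating time by $h>0$ adds $h$ to each phase, so $u^h\ge u$ and $u_t\ge0$. If $u_t$ vanished at a point, (P2) would make $u$ stationary at all earlier times, contradicting (2.2). This proves (b).

**Excluded triples.** Lemma 4.4 excludes $(-\infty,-\infty,-\infty)$. A solution in $\mathcal E$ that tends uniformly to $0$ as $t\to-\infty$ therefore has phases $(-\infty,-\infty,\tau)$ with $\tau$ finite. It equals $B^\tau$ by (b). The decay in (2.3) persists for $t>0$, by comparison with $Ce^{(\gamma+\kappa)t\pm\sqrt\kappa x}$. This proves (a).

Suppose $\sigma_i$ is finite and $J_i=\infty$. For any $\xi\in\mathbb R$, the solution $\tilde u=B^\xi$ has $\tilde m\asymp b$ near $-\infty$. Lemma 4.3 gives $u\ge B^\xi$ for every $\xi$, contradicting $\tau<\infty$. So the conditions in (c) are necessary.

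**Existence.** Take a triple satisfying these conditions. Let $v$ be the sum of those $v_i$ for which $\sigma_i$ is finite. Then $v/b$ is integrable at $-\infty$, and $v=o(b)$ as in the proof of Lemma 4.4.

For $\tau'\in\mathbb R$ with $\tau'\ge\tau$, put $S=V_1^{\sigma_1}+V_2^{\sigma_2}+B^{\tau'}$. We claim that, for $t\ll0$,
$$S_{xx}+f(x,S)\le(1+E(t))S_t,\qquad E(t)=C\Big(e^{\kappa t}+\frac{v(t)}{b(t)}\Big). \tag{5.1}$$

On $I$ we have $S_t-S_{xx}=f(x,B^{\tau'})$ and $S_t\ge cb$. Also $f(x,S)-f(x,B^{\tau'})\le Cv$. This gives (5.1) there.

For $x<-L$ we have $S_t-S_{xx}=g(x,V_1^{\sigma_1})$ and $0\le S-V_1^{\sigma_1}\le Ce^{\kappa t}$. The difference $g(x,S)-g(x,V_1^{\sigma_1})$ is nonpositive unless $\theta/2\le V_1^{\sigma_1}\le1-\theta$. In that range it is at most $Ce^{\kappa t}$, and $S_t\ge c$ by Lemma 2.3(a). The case $x>L$ is symmetric, so (5.1) holds.

The function $E$ is integrable at $-\infty$. Let $R$ be the inverse of
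$$r\mapsto r-\int_{-\infty}^r\frac{E}{1+E}.$$
Then $R'=1+E(R)$, and $0\le R(t)-t\to0$ as $t\to-\infty$. By (5.1), $S(R(t),x)$ is a supersolution for $t\ll0$. It lies above
$$\underline u=\max\{V_1^{\sigma_1},V_2^{\sigma_2},B^\tau\},$$
which is a positive subsolution for $t\ll0$.

The solutions with data $\underline u(-n,\cdot)$ at time $-n$ converge along a subsequence to an entire solution $u$. For each admissible $\tau'$,
$$\underline u(t,x)\le u(t,x)\le S(R(t),x)\qquad(t\ll0).$$
Thus $u\in\mathcal E$, and the first relation in (1.3) holds. Moreover
$$B^\tau(t,0)\le u(t,0)\le b(t+\tau')+o(b(t)).$$
Take $\tau'=\tau$ if $\tau$ is finite, and let $\tau'\to-\infty$ otherwise. This gives the second relation in (1.3) and completes the proof. ∎

## 6. Proof of Theorem 2

**Lemma 6.1.** *Let $0<u<1$ be an entire solution with $u_t\ge0$. Suppose $\|(u-V)(t,\cdot)\|_\infty\to0$ as $t\to-\infty$, and $V\le u\le C_te^{-\nu x}$ for $t\ll0$. Then $u$ is a right-moving transition front.*

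*Proof.* Monotonicity gives $u(t,-\infty)=1$ for all $t$. The limit of $u$ as $t\to\infty$ is a bounded concave function, hence the constant $1$. Put $\varepsilon=1/A$.

*Upper bound.* Fix $s\ll0$. For large $\xi$, the function $\varepsilon\Phi_{s,X(s+\xi)}(s,\cdot)$ exceeds $u(s,\cdot)$ everywhere and exceeds $1$ on $x\le L$. The barrier $\overline V$ with $\delta=0$ then exceeds $1$ on $I$ for all $t\geq s$, so it is a supersolution of (1.1). Thus
$$u(t,x)\le V(t+\xi+1,x)+\varepsilon e^{-\nu(x-X(t+\xi))}\qquad(t\ge s). \tag{6.1}$$
In particular, $u(t,+\infty)=0$ for all $t$.

*Lower bound.* Choose $r$ with $\varepsilon e^{-\nu(L-X(r))}\ge1$. By (2.5), the function $(V(r,x)-\varepsilon e^{-\nu(x-X(r))})^+$ has compact support, and its maximum is less than $1$. It therefore lies below $u(s',\cdot)$ for some $s'$. The barrier $\underline V$ starting at time $s'$ with shift $r-s'$ is nonpositive on $I$, so it is a subsolution of (1.1). Hence
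$$u(t,x)\ge V(t+r-s'-1,x)-\varepsilon\Phi_{s',X(r)}(t,x)\qquad(t\ge s').$$
For fixed $z$, the last term tends to $0$ along $x=X(t)-z$ as $t\to\infty$. Given $\mu\in(0,\frac12)$, we can thus find $z$ and $t_\mu$ with $u(t,X(t)-z)>1-\mu$ for $t\ge t_\mu$.

By monotonicity in time, $u(t,\cdot)>1-\mu$ on $[X(t_\mu)-z,\,X(t)-z]$. For large $t$ the same holds on $(-\infty,X(t_\mu)-z]$, because $u(0,-\infty)=1$ and $u\uparrow1$ locally uniformly.

Together with (6.1), this bounds the width for large $t$. For $t\ll0$ the width is bounded by uniform convergence to $V$. On the remaining compact time interval, it is bounded by monotonicity and the spatial limits. ∎

A right-moving front belongs to $\mathcal E$. By Proposition 3.3, its spatial limits force $\sigma_1\in\mathbb R$ and $\sigma_2=-\infty$.

Conversely, suppose $u\in\mathcal E$ has such phases, and translate time so that $\sigma_1=0$. For $t\ll0$, $u$ is caloric on $x>L$. By (P3), $u\le C_ue^{\kappa t-\sqrt\kappa(x-L)}$ there. So Lemma 6.1 applies, and $u$ is a front.

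Theorem 2 now follows from Theorem 1, since a time translation adds the same number to $\sigma_1$ and $\tau$. ∎

## 7. Proof of Theorem 3

Note that $X(t)-x_t$ is bounded. For $p>0$ and $t\le0$ we have
$$X(t)\le pt+C\ \ \forall t\le0\ \Longrightarrow\ v_1(t)\le C'e^{p^2t},\qquad X(t)\ge pt-C\ \ \forall t\le0\ \Longrightarrow\ v_1(t)\ge c'e^{p^2t}. \tag{7.1}$$
To prove this, consider $(V-C'e^{-p(x-pt)})^+$ and $(c'e^{-p(x-pt)}-V)^+$, respectively, on $x\ge X(t)$. For suitable constants they vanish on $x=X(t)$. Extended by zero to the left, they are bounded and subcaloric, so (P4) applies.

When $\lambda>0$, (H3) holds. Let $\psi$ be the positive $L^2$-normalized principal eigenfunction, and put $y(t)=\int B(t,x)\psi(x)\,dx$. By (2.3), $y\asymp b$, and $\|B(t,\cdot)\|_\infty+\|B(t,\cdot)\|_2\le Cy$ for $t\le0$. For these times,
$$y'=\lambda y-\int_I\mathcal N(x,B)\,\psi\,dx. \tag{7.2}$$
By (1.2), $y'/y\to\lambda$ as $t\to-\infty$.

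**(a)** Suppose $\lambda>0$. Then $b(t)=e^{(\lambda+o(1))t}$, while (7.1) gives $v_1(t)=e^{(c_0^2+o(1))t}$. So $J_1$ is finite if $\lambda<c_0^2$ and infinite if $\lambda>c_0^2$. Apply Theorem 2.

Suppose $\lambda=0$. For small $\varepsilon>0$, the reaction $\bar f=f+\varepsilon(L-|x|)^+u(1-u)$ has principal eigenvalue in $(0,c_0^2)$. It therefore has a front $\bar u$ with $\sigma_1=0$. The solutions of (1.1) with data $V(-n,\cdot)$ at time $-n$ are nondecreasing in time, since $V$ is an increasing subsolution for $t\le0$. A limit $u$ of these solutions satisfies $V\le u\le\bar u$ for $t\le0$. The proof of Lemma 6.1 does not use (H3). It applies to $u$, with the constant $\nu$ belonging to $\bar f$.

In (b) and (c), (7.1) gives $v_1\asymp e^{\lambda t}$. Fronts therefore exist if and only if
$$\int_{-\infty}^0\frac{e^{\lambda t}}{y(t)}\,dt<\infty. \tag{7.3}$$

**(b)** By (7.2), $y'/y\ge\lambda-\omega_0(Cy)$ for $t\ll0$. Since $dt\asymp dy/y$, the function $\omega_0(Cy(t))$ is integrable at $-\infty$. Integrating from $t$ to a fixed time gives $y(t)\le Ce^{\lambda t}$. So (7.3) fails.

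**(c)** Let $H=\partial_{xx}+a$, and let $\Pi$ be the orthogonal projection onto $\psi^\perp$. The eigenvalue $\lambda$ is simple and isolated, so $\|e^{tH}\Pi\|\le e^{\lambda_2t}$ for $t\geq0$ and some $\lambda_2<\lambda$. The function $z=B-y\psi$ solves
$$z_t=Hz-\Pi\mathcal N(\cdot,B).$$
Fix $\lambda'\in(\lambda_2,\lambda)$. For $s\le t\ll0$ we have $y(s)\le e^{-\lambda'(t-s)}y(t)$. The initial term in Duhamel's formula therefore vanishes as the initial time tends to $-\infty$, and
$$\|z(t)\|_2\le C\int_{-\infty}^te^{\lambda_2(t-s)}\omega(Cy(s))\,y(s)\,ds\le C\omega(Cy(t))\,y(t).$$
Since $|\mathcal N(x,B)-\mathcal N(x,y\psi)|\le\omega(Cy)|z|$, equation (7.2) becomes
$$y'/y=\lambda-\Delta(y)+O(\omega(Cy)^2).$$
Also $|\Delta(y)|\le\omega(Cy)\to0$. Hence
$$\lambda\,dt=\Big(1+\frac{\Delta(y)}\lambda+O(\omega(Cy)^2)\Big)\frac{dy}y .$$
The error is integrable by hypothesis, so
$$\frac{e^{\lambda t}}{y(t)}\asymp\exp\Big(-\frac1\lambda\int_{y(t)}^{s_0}\Delta(s)\frac{ds}s\Big).$$
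Using $dt\asymp dy/y$ once more, (7.3) is equivalent to (1.4). ∎

## References

[C] X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, *Adv. Differential Equations* 2 (1997).

[FM] P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* 65 (1977).

[GLMW] C. Graham, T. S. Lim, A. Ma and D. Weber, Existence and non-existence of transition fronts in mixed ignition-monostable media, arXiv:1705.03563.

[GR] T. Gallay and E. Risler, A variational proof of global stability for bistable travelling waves, *Differential Integral Equations* 20 (2007).

[HN] F. Hamel and N. Nadirashvili, Entire solutions of the KPP equation, *Comm. Pure Appl. Math.* 52 (1999).

[MNRR] A. Mellet, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Stability of generalized transition fronts, *Comm. Partial Differential Equations* 34 (2009).

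[MRS] A. Mellet, J.-M. Roquejoffre and Y. Sire, Generalized fronts for one-dimensional reaction-diffusion equations, *Discrete Contin. Dyn. Syst.* 26 (2010).

[NR] J. Nolen and L. Ryzhik, Traveling waves in a one-dimensional heterogeneous medium, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009).

[NRRZ] J. Nolen, J.-M. Roquejoffre, L. Ryzhik and A. Zlatoš, Existence and non-existence of Fisher-KPP transition fronts, *Arch. Ration. Mech. Anal.* 203 (2012); arXiv:1012.2392.

[Z13] A. Zlatoš, Generalized traveling waves in disordered media: existence, uniqueness, and stability, *Arch. Ration. Mech. Anal.* 208 (2013); arXiv:0901.2369.

[Z17] A. Zlatoš, Existence and non-existence of transition fronts for bistable and ignition reactions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 34 (2017), 1687–1705. Numbering follows arXiv:1503.07599.
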